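# A short duality proof of Miller's lifting theorem for causal evolutions of measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that a causally ordered family of probability measures on the time slices of a globally hyperbolic spacetime is the family of marginals of a single probability measure on causal curves. We give a short proof that treats all intervals and all times at once. A finite recursion gives one inequality, and the Hahn–Banach and Riesz theorems turn that inequality into the required measure. The proof uses no gluing, disintegration, measurable selection or limit of measures.

## 1. The theorem and its known proofs

Let $M$ be a globally hyperbolic spacetime with reflexive causal relation $\preceq$, and put $J^+=\{(p,q):p\preceq q\}$. Write $J^\pm(K)$ for the causal future and past of a set $K$.

Let $T:M\to\mathbb R$ be a *Cauchy time function*. This means that $T$ is continuous, that $T(p)<T(q)$ whenever $p\preceq q$ and $p\ne q$, and that every level set $\Sigma_t=T^{-1}(t)$ is a Cauchy hypersurface. Every Cauchy temporal function is such a function.

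Fix a nonempty interval $I\subseteq\mathbb R$. As in [9], a *causal curve* is a continuous map $\gamma:I\to M$ such that $\gamma(s)\preceq\gamma(t)$ and $\gamma(s)\neq\gamma(t)$ for $s<t$. Let $C^I_T$ be the space of causal curves for which $T\circ\gamma$ is affine with positive slope, with the compact-open topology. It contains the subspace
$$
A=\{\gamma\in C(I,M):\ T(\gamma(t))=t\ \text{ and }\ \gamma(s)\preceq\gamma(t)\ \text{ for all } s\le t \text{ in } I\}.
$$

Write $e_t(\gamma)=\gamma(t)$, and let $\mathscr P(X)$ be the set of Borel probability measures on $X$. For $\mu,\nu\in\mathscr P(M)$, write $\mu\preceq\nu$ if there is a *causal coupling* of $\mu$ and $\nu$, that is, a measure $\omega\in\mathscr P(M^2)$ with marginals $\mu,\nu$ and $\omega(J^+)=1$ [3].

**Theorem.** *For each $t\in I$, let $\mu_t\in\mathscr P(M)$ be supported in $\Sigma_t$. The following are equivalent.*

- **(i)** *$\mu_s\preceq\mu_t$ for all $s\le t$ in $I$.*
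- **(ii)** *There is $\sigma\in\mathscr P(C^I_T)$ with $(e_t)_\#\sigma=\mu_t$ for every $t\in I$.*
- **(iii)** *There is $\sigma\in\mathscr P(A)$ with $(e_t)_\#\sigma=\mu_t$ for every $t\in I$.*

For temporal $T$, the equivalence of (i) and (ii) is Miller's main theorem [9, Theorem 1]. The equivalence of (i) and (iii) for $I=\mathbb R$ gives its variant [9, Theorem 2], since (iii) itself forces $\operatorname{supp}\mu_t\subseteq\Sigma_t$.

### Previous work

Miller's original proof [9] first takes $I$ compact. It selects causal curves measurably in their endpoints, concatenates measures on curves along dyadic partitions by disintegration, and extracts a narrow limit. To identify the marginals at non-dyadic times, it proves that $t\mapsto\mu_t$ is narrowly continuous, using the smooth splitting of the metric. Other intervals require Kolmogorov's extension theorem and further concatenations.

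The simplest published proof of this statement that I know is Miller's second one [10]. It works in $A$ and exploits the local compactness of that space, but it retains the concatenation of measures on spaces of curves. An $N$-particle version of the theorem appears in [11].

There are also two related general results.

- Kamae and Krengel [7] showed that a stochastically increasing family of measures on a partially ordered Polish space with compact order intervals is realized by an increasing process.
- Beran et al. [2, Theorem 2.43] lift left-continuous causal paths of measures to measures on left-continuous causal paths, with an identity for the action. See [5] for a recent application.

Deducing the Theorem from either result would move the construction into the citation. Neither is used here.

### What is new

The contribution is the proof. It replaces the construction of approximate lifts by the elementary inequality (1) below. As a result, it needs none of the following:

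- measurable selection of curves;
- disintegration, gluing of couplings or concatenation of measures;
- tightness, narrow limits or Kolmogorov's extension theorem;
- a dense set of times, or continuity of $t\mapsto\mu_t$;
- separate arguments for different types of interval;
- a splitting of the metric, or differentiability of $T$.

The ingredients are classical. The duality approach to marginal problems goes back to Strassen [13]; see also Kellerer [8] and, for ordered spaces, Edwards [4]. The recursion in Step 2 is Bellman's dynamic programming, or an iterated $c$-transform. Step 1 is a form of the Leray–Geroch compactness of spaces of causal curves, and the idea of using local compactness of $A$ comes from [10]. All three steps are proved in full below.

## 2. Standard facts used

We use three theorems of analysis.

- **Arzelà–Ascoli.** If $(M,d)$ is a metric space, a closed, equicontinuous, pointwise relatively compact subset of $C(I,M)$ is compact in the compact-open topology.
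- **Hahn–Banach.** Let $P$ be a sublinear functional on a real vector space. A linear functional $\Lambda\le P$ on a subspace has a linear extension to the whole space that still satisfies $\Lambda\le P$.
- **Riesz.** If $X$ is locally compact Hausdorff, every positive linear functional on $C_c(X)$ is integration against a positive Borel measure. Here $C_c(X)$ denotes the real continuous functions with compact support.

We also use three textbook facts about globally hyperbolic spacetimes, all of which the original proof uses too.

- The set $J^+$ is closed in $M^2$ [12, Lemma 14.22].
- Every inextendible causal curve meets every Cauchy hypersurface [12, Lemma 14.29].
- If $K$ is compact and $S$ is a Cauchy hypersurface, then $J^\pm(K)\cap J^\mp(S)$ is compact [1, Corollary A.5.4]; compare [6, Proposition 6.6.6].

The last two facts enter in the following form.

**(E)** *Every finite chain $p_1\preceq\dots\preceq p_n$ lies on a causal curve $\gamma:\mathbb R\to M$ with $T\circ\gamma=\mathrm{id}$.*

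Indeed, join consecutive points by causal curves and prolong the result to an inextendible causal curve $c$. Then $T\circ c$ is continuous, strictly increasing and onto $\mathbb R$, so we may take $\gamma=c\circ(T\circ c)^{-1}$. In particular, $A$ is nonempty.

**(C)** *For compact $K\subseteq M$ and $a,b\in\mathbb R$, the sets $J^-(K)\cap\{T\ge a\}$ and $J^+(K)\cap\{T\le b\}$ are compact.*

This is the third fact, since (E) with $n=1$ gives $J^+(\Sigma_a)=\{T\ge a\}$ and $J^-(\Sigma_b)=\{T\le b\}$.

## 3. Proof of the Theorem

For (iii) ⇒ (ii), push $\sigma$ forward by the inclusion $A\subseteq C^I_T$. For (ii) ⇒ (i), observe that $(e_s,e_t)_\#\sigma$ is a causal coupling of $\mu_s$ and $\mu_t$. We now assume (i) and prove (iii).

### Step 1. Compactness

*For $t\in I$ and compact $K\subseteq M$, the set $B=\{\gamma\in A:\gamma(t)\in K\}$ is compact.*

Fix a distance $d$ inducing the topology of $M$. Since $J^+$ is closed and $T$ is continuous, $B$ is closed in $C(I,M)$. Let $[a,b]\subseteq I$ contain $t$. Every $\gamma\in B$ maps $[a,b]$ into
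$$
L=\big(J^-(K)\cap\{T\ge a\}\big)\cup\big(J^+(K)\cap\{T\le b\}\big),
$$
which is compact by (C).

Let $\varepsilon>0$. The continuous function $T(q)-T(p)$ is positive on the compact set
$$
\{(p,q)\in L^2:\ p\preceq q,\ d(p,q)\ge\varepsilon\},
$$
so it is at least some $\delta>0$ there. Hence $d(\gamma(r),\gamma(s))<\varepsilon$ for all $\gamma\in B$ and all $r,s\in[a,b]$ with $|r-s|<\delta$. Since $[a,b]$ was arbitrary, Arzelà–Ascoli shows that $B$ is compact.

Consequently, the Hausdorff space $A$ is locally compact, and $f\circ e_t\in C_c(A)$ for every $f\in C_c(M)$.

### Step 2. The key inequality

*For $t_1<\dots<t_n$ in $I$ and $f_1,\dots,f_n\in C_c(M)$,*
$$
\sum_{k=1}^n\int f_k\,d\mu_{t_k}\ \le\ \sup_{\gamma\in A}\ \sum_{k=1}^n f_k(\gamma(t_k)). \tag{1}
$$

Define $u_k:\Sigma_{t_k}\to\mathbb R$ by $u_1=f_1|_{\Sigma_{t_1}}$ and
$$
u_k(q)=f_k(q)+\max\{u_{k-1}(p):\ p\in\Sigma_{t_{k-1}},\ p\preceq q\}.
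$$

We check by induction that $u_k$ is well defined, bounded and upper semicontinuous, hence Borel. The maximum is taken over a set that is nonempty by (E) and compact by (C). So it is attained, and $u_k$ is bounded. Now suppose that $q_j\to q$ in $\Sigma_{t_k}$ and $u_k(q_j)\ge c$ for all $j$. Let $p_j$ be a maximizer for $q_j$. By (C) with $K=\{q,q_1,q_2,\dots\}$, a subsequence of $(p_j)$ converges to some $p\in\Sigma_{t_{k-1}}$. Since $J^+$ is closed, $p\preceq q$. Upper semicontinuity of $u_{k-1}$ then gives $u_k(q)\ge f_k(q)+u_{k-1}(p)\ge c$, as required.

By definition, $f_k(q)\le u_k(q)-u_{k-1}(p)$ whenever $p\in\Sigma_{t_{k-1}}$, $q\in\Sigma_{t_k}$ and $p\preceq q$. A causal coupling of $\mu_{t_{k-1}}$ and $\mu_{t_k}$ is concentrated on such pairs. Integrating against it gives
$$
\int f_k\,d\mu_{t_k}\le\int u_k\,d\mu_{t_k}-\int u_{k-1}\,d\mu_{t_{k-1}}\qquad(2\le k\le n). \tag{2}
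$$
These inequalities telescope to
$$
\sum_{k=1}^n\int f_k\,d\mu_{t_k}\le\int u_n\,d\mu_{t_n}\le\sup u_n .
$$

Finally, take any $p_n\in\Sigma_{t_n}$ and follow maximizers backwards. This produces a chain $p_1\preceq\dots\preceq p_n$ with $p_k\in\Sigma_{t_k}$ and $u_n(p_n)=\sum_k f_k(p_k)$. By (E), some $\gamma\in A$ satisfies $\gamma(t_k)=p_k$ for all $k$. So $\sup u_n$ is at most the right side of (1), which proves (1).

### Step 3. The measure

Let $V\subseteq C_c(A)$ be the space of finite sums $F=\sum_k f_k\circ e_{t_k}$ with $t_k\in I$ and $f_k\in C_c(M)$. By collecting terms, we may always take the times to be distinct. Set
$$
\Lambda(F)=\sum_k\int f_k\,d\mu_{t_k}.
$$
If $\sum_k f_k\circ e_{t_k}$ vanishes on $A$, then (1), applied to $(f_k)$ and to $(-f_k)$, shows that the sum of integrals vanishes. So $\Lambda$ is a well-defined linear functional on $V$, and (1) says that
$$
\Lambda(F)\le\sup_A F .
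$$

The right side is a sublinear functional on $C_c(A)$. By Hahn–Banach, $\Lambda$ extends linearly to $C_c(A)$ with the same bound. The extension is positive, because $F\le0$ implies $\Lambda(F)\le0$. By Riesz, it is integration against a Borel measure $\sigma$ on $A$. In particular,
$$
\int_A f\circ e_t\,d\sigma=\int_M f\,d\mu_t\qquad\text{for all } t\in I,\ f\in C_c(M).
$$

For open $U\subseteq M$, choose nonnegative functions in $C_c(M)$ increasing to $\mathbf 1_U$. Monotone convergence gives $\sigma(e_t^{-1}(U))=\mu_t(U)$. Taking $U=M$ shows that $\sigma(A)=1$. For every $t\in I$, the probability measures $(e_t)_\#\sigma$ and $\mu_t$ therefore agree on open sets, so they are equal. This proves (iii). ∎

## 4. Remarks

These remarks are not needed for the proof.

**1. A criterion without couplings.** The same proof shows that (i)–(iii) are equivalent to:

- **(iv)** *$\mu_s(K)\le\mu_t(J^+(K))$ for all $s<t$ in $I$ and all compact $K\subseteq\Sigma_s$.*

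A causal coupling $\omega$ satisfies $\omega(K\times M)\le\omega(M\times J^+(K))$, so (i) implies (iv).

Conversely, couplings were used only to obtain (2). Put $v=u_k-f_k$ on $\Sigma_{t_k}$. If $K\subseteq\{u_{k-1}\ge c\}$ is compact, then $J^+(K)\cap\Sigma_{t_k}\subseteq\{v\ge c\}$. So (iv) and inner regularity give
$$
\mu_{t_{k-1}}\{u_{k-1}\ge c\}\le\mu_{t_k}\{v\ge c\}.
$$
Integrating in $c$ from a common lower bound of the two functions gives (2).

The equivalence of (i) and (iv) is a known instance of Strassen's theorem [13]; compare [3]. Here it follows from the proof and is not assumed.

**2. No Lorentzian structure is needed.** Section 3 applies verbatim to any locally compact separable metric space with a closed partial order and a continuous, strictly increasing function $T$ satisfying (E) and (C). One example is the $N$-particle configuration spacetime of [11],
$$
\{(p_1,\dots,p_N)\in M^N:\ T(p_1)=\dots=T(p_N)\},
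$$
with the componentwise order. The hypotheses hold there component by component.

**3. Hypothesis (C) cannot be dropped.** Let $M$ be the half-space $\{(t,x,y):x>0\}$ in three-dimensional Minkowski space, with $T=t$ and $I=\mathbb R$. By convexity, its causal relation is the restriction of the Minkowski one, so it is closed. Property (E) holds: join the points by segments and prolong with $(x,y)$ constant.

Let $Y$ be uniform on $[0,1]$, and let $\mu_t$ be the law of $X_t=(t,|t-Y|,Y)$. For each fixed $t$, we have $X_t\in M$ almost surely. The law of $(X_s,X_t)$ is a causal coupling for $s\le t$, so (i) holds.

Suppose a lift as in (iii) existed. Almost every curve $(t,x(t),y(t))$ would satisfy $x(t)=|t-y(t)|$ and $0\le y(t)\le1$ for all rational $t$, and hence, by continuity, for all $t$. But $y$ has a fixed point $t_0\in[0,1]$, and then $x(t_0)=0$. This is impossible in $M$.
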